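\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ws}{\mathcal{W}^s}
\newcommand{\Wu}{\mathcal{W}^u}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\prf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\title{On Morse--Smale Properties of Selection Dynamics, Learning Models and Gibbs Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the connecting orbits of the replicator equation with a symmetric payoff matrix, in every dimension. Two hyperbolic equilibria are joined by an orbit with prescribed support exactly when the signs of their invasion rates allow it. Their invariant manifolds then meet transversally in the corresponding face, along a single open cell of explicit dimension. The same description holds for regularized learning in one or several populations, independently of the regularizer, and for symmetric Lotka--Volterra systems that are non degenerate at infinity. Reversible mean field dynamics of Gibbs type behave differently: for an open set of interactions and all low temperatures, the logit and pairwise comparison dynamics are not topologically equivalent. This answers a question of Bena\"im in the negative.
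\end{abstract}

\tableofcontents

\section{Introduction}
Let $S=\{1,\dots,n\}$ be a set of strategies, $\Delta$ the simplex of probability vectors on $S$, and $U(x)=Ax+b$ a payoff function, where $A$ is a symmetric matrix. We study the \emph{replicator equation}
\begin{equation}\label{rep}
\frac{dx_i}{dt}=x_i\,r_i(x),\qquad r_i(x)=U_i(x)-\la x,U(x)\ra ,
\end{equation}
together with other dynamics attached to the same game. Equation (\ref{rep}) describes natural selection at one locus, imitation in a potential game and, after a change of time, the mean field of a vertex reinforced random walk. It is the gradient of
$$W(x)=\tfrac12\la x,Ax\ra+\la b,x\ra$$
for the Shahshahani metric, and each of its solutions converges \cite{LA,HS98}. These facts do not tell which equilibria are joined by orbits. For a general gradient flow, this depends on the metric and cannot be read from local data.

Bena\"im \cite{Ben} investigated whether different behavioral rules for one game lead to the same global dynamics. He showed that large families of rules share a Lyapunov function, the same equilibria and the same indices. He also constructed a potential with a saddle connection that a change of rule destroys, and asked whether the dependence on the rule disappears for generic quadratic potentials at low temperature.

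We prove that for selection and regularized learning the connecting orbits are determined by local data, while for the class in Bena\"im's question they depend on the rule.

Let $\Supp(x)=\{i: x_i>0\}$. If $p$ is an equilibrium, the numbers $r_i(p)$, $i\notin\Supp(p)$, are its \emph{invasion rates}. Let $n_+(p)$ and $n_-(p)$ be the numbers of positive and negative squares of the form $\la u,Au\ra$ on the tangent space of the face of $p$. Given equilibria $p,q$ and $R\subset S$, call $(p,R,q)$ \emph{admissible} if $\Supp(p)\cup\Supp(q)\subset R$ and
\begin{equation}\label{adm}
r_i(p)>0\ \mbox{ for } i\in R\setminus\Supp(p),\qquad
r_i(q)<0\ \mbox{ for } i\in R\setminus\Supp(q).
\end{equation}
The \emph{invasion graph} of Hofbauer and Schreiber \cite{HSch} has an edge from $p$ to $q\ne p$ when this holds with $R=\Supp(p)\cup\Supp(q)$. Finally, let $M(p,R,q)$ be the set of points with support $R$ whose orbit tends to $p$ as $t\to-\infty$ and to $q$ as $t\to+\infty$.

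\paragraph{Theorem A}
Consider (\ref{rep}) or, more generally, the learning dynamics defined by any regularizer (Section \ref{sec:prelim}). Let $p,q$ be hyperbolic equilibria.
\begin{description}
\item[(i)] $M(p,R,q)$ is nonempty if and only if $(p,R,q)$ is admissible.
\item[(ii)] In that case the unstable manifold of $p$ and the stable manifold of $q$ are transverse in the open face with support $R$, and $M(p,R,q)$ is diffeomorphic to $\RR^d$, where
$$d=|R|-1-n_-(p)-n_+(q).$$
\item[(iii)] If all equilibria are hyperbolic, these cells partition $\Delta$, and the graph of heteroclinic connections equals the invasion graph. This graph does not depend on the regularizer, and it persists under small perturbations preserving the faces, symmetric or not.
\end{description}

The proof covers several populations, hence two-player and polymatrix potential games. It also applies to symmetric Lotka--Volterra systems (Corollary \ref{cor:LV}).

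For three strategies, the stable phase portraits were classified by Zeeman \cite{Zee} and Hofbauer \cite{Hof}. The necessity of (\ref{adm}) is elementary and holds for very general ecological models \cite{HSch}. Almaraz, Kalita, Langa and Soler-Toscano \cite{AKLS} proved that every edge of the invasion graph is a connection for Lotka--Volterra systems with a Volterra--Lyapunov stable matrix, and left the other cases open. See \cite{BKLM,BH} for recent work on these graphs. A symmetric matrix is Volterra--Lyapunov stable only when it is negative definite. Then all orbits of a given open face have the same limit. Theorem A allows any signature, so a face may contain many attractors, and the orbit to be found may join two saddles.

Automatic transversality is known for scalar parabolic equations \cite{Hen,Ang} and for tridiagonal systems \cite{FO}, and in the parabolic case the connections are determined by combinatorial data \cite{FR}. Those results rest on counting sign changes. Here we use an indefinite quadratic form which, in logarithmic coordinates, increases along the difference of two solutions. It forces stable manifolds to be unions of entire graphs over its negative space, and unstable manifolds to be unions of entire graphs over its positive space. We show that two such graphs meet exactly once. Monotone quadratic forms and their invariant cones are a classical tool; see Lewowicz \cite{Lew}, Smith \cite{Smi} and Sanchez \cite{San}.

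We now turn to the question of \cite[Section 8.2]{Ben}. For $\theta\in\RR^n$ and $\beta>0$, consider the Gibbs measure
\begin{equation}\label{gibbs}
\pi_i(x)=\frac{e^{\theta_i+\beta(Ax)_i}}{\sum_j e^{\theta_j+\beta(Ax)_j}} .
\end{equation}
Our $(\theta,A)$ is $(-U^0,-U)$ in \cite{Ben}. Let $\chi_{rev}(\beta,\theta,A)$ be the set of $C^1$ vector fields $x\mapsto xL(x)$ on $\Delta$, where $L(x)$ is an irreducible rate matrix with $\pi_iL_{ij}=\pi_jL_{ji}$. These fields have a common Lyapunov function \cite{BDFR,Ben} and a gradient structure \cite{EFLS}. The question is whether, for generic $(\theta,A)$ and large $\beta$, this class is \emph{structurally stable}, in the sense that any two of its elements are topologically equivalent. Two standard elements are given, for $i\neq j$, by
\begin{equation}\label{protocols}
L_{ij}=\pi_j\quad\mbox{(logit)},\qquad
L_{ij}=\frac{\pi_j}{\pi_i+\pi_j}\quad\mbox{(pairwise comparison)}.
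\end{equation}

\paragraph{Theorem B}
For every $n\ge3$ there is a nonempty open set $\mathcal O$ of symmetric $n\times n$ matrices with the following property. For all $A\in\mathcal O$, all $\theta\in\RR^n$ and all sufficiently large $\beta$, the two dynamics (\ref{protocols}) are not topologically equivalent. In particular, $\chi_{rev}(\beta,\theta,A)$ is not structurally stable.

\medskip
Section \ref{sec:examples} lists the models covered by Theorem A, and Section \ref{sec:prelim} sets up the framework. Parts (i) and (ii) are proved in Section \ref{sec:main}, part (iii) in Section \ref{sec:diagram}, and Theorem B in Section \ref{sec:struct}. Two technical proofs are given in the appendix.

\section{Motivating examples}\label{sec:examples}

\subsection{Selection and population games}
If $A_{ij}$ is the fitness of the genotype $ij$ and $b=0$, then (\ref{rep}) is the selection equation of population genetics \cite{HS98}. It is also the mean field of a population in which agents imitate better strategies at a rate proportional to the payoff difference.

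With several populations, the state space is a product of simplices. For instance, two players with common payoff matrix $\Gamma$ correspond to
$$A=\begin{pmatrix}0&\Gamma\\ \Gamma^{T}&0\end{pmatrix}.$$
If the players have different numbers of strategies, the form $\la u,Au\ra$ is degenerate on the tangent space. For this reason we impose no condition on its rank.

\subsection{Learning and reinforcement}
Suppose that an agent keeps a vector of scores $s$, with $\dot s=U(x)$, and plays the mixed strategy $x$ maximizing $\la s,x\ra-h(x)$, where $h$ is a convex penalty. Then $x$ follows the gradient of $W$ for the metric $D^2h$; see \cite{ABB,MS}. The choice $h(x)=\sum_i x_i\log x_i$ gives (\ref{rep}).

The linearly vertex reinforced random walk with positive symmetric weights $A_{ij}$ has mean field $\dot x_i=-x_i+x_i(Ax)_i/\la x,Ax\ra$; see \cite{Pem,B97}. This is (\ref{rep}), with $b=0$, divided by a positive function.

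\subsection{Interacting species}
The Lotka--Volterra system
\begin{equation}\label{LV}
\dot z_i=z_i\big(b_i+(Az)_i\big),\qquad z\in\RR^n_+,
\end{equation}
has a symmetric matrix in MacArthur's model of competition for resources \cite{Mac}. An orbit from $p$ to $q$ describes the replacement of one community by another after an invasion.

\section{Hypotheses, Notation, and Preliminaries}\label{sec:prelim}
Until the end of Section \ref{sec:diagram}, $S$ is partitioned into nonempty blocks, called populations, and $i\sim j$ means that $i$ and $j$ lie in the same block. We set
$$\Delta=\Big\{x\in\RR^n_+:\ \sum_{j\sim i}x_j=1\mbox{ for all }i\Big\},\qquad
r_i(x)=U_i(x)-\sum_{j\sim i}x_jU_j(x).$$
For a set $R\subset S$ meeting every block, let $\dot\Delta_R=\{x\in\Delta:\Supp(x)=R\}$. The tangent space of this open face is
$$T_R=\Big\{u\in\RR^n:\ u_i=0\mbox{ for }i\notin R,\ \ \sum_{j\sim i}u_j=0\mbox{ for all }i\Big\}.$$
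We abbreviate $\dot\Delta=\dot\Delta_S$, $T=T_S$ and $T_x=T_{\Supp(x)}$. Let $Q(u)=\la u,Au\ra$, and let $n_\pm(x)$ be the indices of inertia of $Q$ on $T_x$. Admissible triples and the sets $M(p,R,q)$ are defined as in the introduction.

\begin{hypothesis}[standing assumption]\label{hyp}
The matrix $A$ is symmetric, and $h$ is a \emph{regularizer}. This means that
$$h(x)=\sum_i x_i\log x_i+g(x),$$
where $g$ is $C^\infty$ on $\RR^n$, and that for some $\kappa>0$
\begin{equation}\label{convex}
D^2h(x)(u,u)\ge\kappa\sum_i\frac{u_i^2}{x_i}\qquad(x\in\dot\Delta,\ u\in T).
\end{equation}
\end{hypothesis}
Every smooth convex $g$ is allowed. For $x\in\Delta$ and $u,v\in T_x$, put
$$H_x(u,v)=\sum_{i\in\Supp(x)}\frac{u_iv_i}{x_i}+D^2g(x)(u,v).$$
By continuity, (\ref{convex}) passes to the faces. So $H_x$ is positive definite, and the restriction of $h$ to a face is again a regularizer. The \emph{learning dynamics} is $\dot x=F(x)$, where $F(x)\in T_x$ is defined by
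\begin{equation}\label{defF}
H_x(F(x),v)=\la U(x),v\ra\qquad(v\in T_x).
\end{equation}
Along solutions $\dot W=H_x(F,F)$, which is positive outside the equilibria.

\begin{lemma}\label{lem:smooth}
$F$ extends to a smooth vector field on a neighborhood of $\Delta$ in its affine hull. One has $F_i(x)=x_if_i(x)$, where $f_i$ is smooth and $f_i(p)=r_i(p)$ at every equilibrium $p$. If $g=0$, then $f_i=r_i$.
\end{lemma}
\prf Define $C(x)$ by $(C(x)w)_i=x_i(w_i-\sum_{j\sim i}x_jw_j)$, and let $G(x)$ be the Hessian matrix of $g$. For $x\in\Delta$, the vector $C(x)w$ lies in $T_x$ and represents $\la w,\cdot\ra$ for the scalar product $\sum_{i\in\Supp(x)}u_iv_i/x_i$. So (\ref{defF}) reads
$$F=C(x)\big(U(x)-G(x)F\big).$$
If $u+C(x)G(x)u=0$, then $u\in T_x$ and $H_x(u,u)=0$, so $u=0$. Hence $F=(Id+CG)^{-1}CU$ is smooth near $\Delta$. The other assertions follow from the displayed equation. \qed

Thus $F$ generates a flow $\Phi_t$, $t\in\RR$, on $\Delta$, preserving every open face. We write $x(t)=\Phi_t(x)$.

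\begin{lemma}\label{lem:eq}
A point $p$ is an equilibrium if and only if $r_i(p)=0$ for all $i\in\Supp(p)$. In that case $DF(p)$ preserves $T_p$, where it has real spectrum, with $n_+(p)$ positive and $n_-(p)$ negative eigenvalues. Its eigenvalues on $T/T_p$ are the invasion rates.
\end{lemma}
\prf By (\ref{defF}), $F(p)=0$ means $U(p)\perp T_p$. Differentiating (\ref{defF}) along the face gives $H_p(DF(p)u,v)=\la Au,v\ra$ for $u,v\in T_p$. By Lemma \ref{lem:smooth}, $(DF(p)u)_i=r_i(p)u_i$ for $u\in T$ and $i\notin\Supp(p)$. \qed

Consequently, $p$ is hyperbolic if and only if $Q$ is non degenerate on $T_p$ and no invasion rate vanishes. Neither the equilibria nor their hyperbolicity depend on $h$.

\begin{remark}{\rm
For every symmetric $A$, all equilibria are hyperbolic as soon as $b$ avoids finitely many affine hyperplanes. Indeed, fix a support $R$. If $Q|_{T_R}$ has a kernel vector $w\ne0$, then $\la Ax,w\ra$ is constant on $\dot\Delta_R$, and an equilibrium in $\dot\Delta_R$ can exist for only one value of $\la b,w\ra$. Otherwise there is a single candidate $p$, depending affinely on $(b_j)_{j\in R}$. For $i\notin R$, the rate $r_i(p)$ is then an affine function of $b$ in which $b_i$ has coefficient $1$.}
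\end{remark}

\section{Morse--Smale Structure}\label{sec:main}

\begin{theorem}\label{main}
Let $p,q$ be hyperbolic equilibria of $F$. Then $M(p,R,q)\ne\emptyset$ if and only if $(p,R,q)$ is admissible. In that case the unstable manifold of $p$ and the stable manifold of $q$ are transverse in $\dot\Delta_R$, and $M(p,R,q)$ is diffeomorphic to $\RR^d$, with
$$d=\dim T_R-n_-(p)-n_+(q).$$
\end{theorem}

The proof is given in Section \ref{sec:proof}, after a description of the stable manifolds in the open face $\dot\Delta$.

\subsection{A monotone quadratic form}
Let $\Pi$ be the orthogonal projection onto $T$. We use the Legendre coordinates (compare \cite{ABB})
$$y:\dot\Delta\to T,\qquad y(x)=\Pi\nabla h(x).$$
By (\ref{convex}), $y$ is an injective local diffeomorphism. It is onto: for $w\in T$, the maximum of $\la w,x\ra-h(x)$ over $\Delta$ is attained in $\dot\Delta$, because $s\log s$ has slope $-\infty$ at $0$. By (\ref{defF}),
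\begin{equation}\label{dual}
\frac{d}{dt}\,y(x(t))=\Pi U(x(t)).
\end{equation}

Let $B:T\to T$ be the symmetric operator $Bu=\Pi Au$. Decompose
$$T=K\oplus E^+\oplus E^-$$
into its kernel and its positive and negative spectral subspaces, and write $w=w^0+w^++w^-$ accordingly. On $E=E^+\oplus E^-$, the image of $B$, define
$$Q^*(z)=\la z,B^{-1}z\ra=|z^+|^2-|z^-|^2,$$
where $|z|^2=\la z,|B|^{-1}z\ra$. The usual Euclidean norm is denoted by $\|\cdot\|$.

\begin{lemma}\label{lem:mono}
\begin{description}
\item[(i)] Let $x,x'\in\dot\Delta$ satisfy $y^0(x)=y^0(x')$. Put
$$z(t)=y(x(t))-y(x'(t)),\qquad J(t)=\la z(t),x(t)-x'(t)\ra .$$
Then $z(t)\in E$ for all $t$, $\frac{d}{dt}Q^*(z)=2J$, and at every time
\begin{equation}\label{J}
J\ge\kappa\sum_i(x_i-x_i')(\log x_i-\log x_i')\ge\kappa\|x-x'\|^2.
\end{equation}
\item[(ii)] Let $u\in T\setminus\{0\}$ satisfy $Dy(x)u\in E$. Then $v(t)=D(y\circ\Phi_t)(x)u$ stays in $E$, and $Q^*(v(t))$ is strictly increasing.
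\end{description}
\end{lemma}
\prf By (\ref{dual}), $\dot z=B(x-x')\in E$. Since $B$ is symmetric,
$$\frac{d}{dt}Q^*(z)=2\la B^{-1}z,B(x-x')\ra=2\la z,x-x'\ra .$$
Integrating (\ref{convex}) along the segment from $x'$ to $x$ gives (\ref{J}). For (ii), put $u(t)=D\Phi_t(x)u$. Then $\dot v=Bu(t)$, and the same computation gives $\frac{d}{dt}Q^*(v)=2H_{x(t)}(u(t),u(t))>0$. \qed

\subsection{Stable manifolds}
In this subsection $q$ is a hyperbolic equilibrium with support $I$, and we assume that $r_i(q)<0$ for all $i\notin I$. Let
$$\Ws=\{x\in\dot\Delta:\ x(t)\to q\mbox{ as }t\to+\infty\}.$$

\begin{lemma}\label{lem:data}
\begin{description}
\item[(i)] $\Ws$ is a nonempty embedded submanifold of $\dot\Delta$, of codimension $n_+(q)$.
\item[(ii)] The limit
$$\eta(x)=\lim_{t\to\infty}\big(y(x(t))-t\,\Pi U(q)\big)$$
defines a $C^1$ map on $\Ws$. One has $\eta^0=y^0$ on $\Ws$, and
$$D\eta(x)u=\lim_{t\to\infty}D(y\circ\Phi_t)(x)u$$
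for all $u$ tangent to $\Ws$ at $x$.
\item[(iii)] $\eta$ is a submersion of $\Ws$ onto an affine space with direction $T\cap T_q^\perp$.
\end{description}
\end{lemma}
\prf Apply the stable manifold theorem to the extended vector field. It gives a smooth, positively invariant disc $\mathcal D$ through $q$, tangent to the stable subspace, on which $\Phi_t-q$ and its first derivatives decay exponentially and uniformly. This disc contains every forward orbit that stays in a small ball $N$ around $q$. By Lemma \ref{lem:eq}, its codimension is $n_+(q)$.

We may assume that $q$ is the only equilibrium in the closure of $N$. An orbit in $\Delta$ that starts near $q$ and leaves $N$ then increases $W$ by a fixed positive amount. Since $W\le W(q)$ on $\Ws$, all points of $\Ws$ close enough to $q$ lie in $\mathcal D$. Hence, near each of its points, $\Ws$ coincides with $\Phi_{-t}(\mathcal D\cap\dot\Delta)$ for some $t$. This proves (i), except for nonemptiness, which is shown below. Assertion (ii) follows from (\ref{dual}), which gives
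$$\eta(x)=y(x)+B\int_0^\infty(\Phi_t(x)-q)\,dt .$$

For $i\notin I$, define on $\mathcal D$ and on $\Ws$ the $C^1$ function
$$\xi_i(x)=\lim_{t\to\infty}e^{-tr_i(q)}x_i(t)
=x_i\exp\int_0^\infty\big(f_i(x(t))-r_i(q)\big)\,dt .$$
Then $\xi(q)=0$ and $D\xi_i(q)u=u_i$. The unstable subspace of $q$ is contained in $T_q$, so $u\mapsto(u_i)_{i\notin I}$ maps the stable subspace onto $\RR^{S\setminus I}$. Therefore $\xi$ is a submersion on a neighborhood of $q$ in $\mathcal D$, whose image is a neighborhood of $0$. A point of $\mathcal D$ near $q$ belongs to $\dot\Delta$ exactly when all $\xi_i$ are positive. Since $\xi_i\circ\Phi_t=e^{tr_i(q)}\xi_i$ and $r_i(q)<0$, it follows that
$$\xi:\Ws\to(0,\infty)^{S\setminus I}$$
is a surjective submersion. In particular $\Ws\neq\emptyset$.

Finally, $y(x)=\Pi(\log x+\nabla g(x))$ and $\Pi U(q)=\Pi r(q)$. Thus
$$\eta(x)=\mathrm{const}+\sum_{i\notin I}\log\xi_i(x)\,\Pi e_i ,$$
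where $(e_i)$ is the standard basis. The vectors $\Pi e_i$, $i\notin I$, form a basis of $T\cap T_q^\perp$. This proves (iii). \qed

We now prescribe a suitable part of the asymptotic datum $\eta$. This cuts $\Ws$ into entire graphs.

\begin{proposition}\label{prop:leaves}
There are a vector space $P$ of dimension $\dim E^+-n_+(q)$ and a $C^1$ map $\sigma:\Ws\to P$ such that $(\sigma,y^0):\Ws\to P\times K$ is a surjective submersion. Each fiber $\LL=\{\sigma=\alpha,\ y^0=k\}$ has the following properties.
\begin{description}
\item[(i)] $Q^*(y(x)-y(x'))<0$ for distinct $x,x'\in\LL$, and $Q^*(Dy(x)u)<0$ for every $u\ne0$ tangent to $\LL$ at $x$.
\item[(ii)] $y(\LL)=\{k+\zeta+\varphi(\zeta):\ \zeta\in E^-\}$ for some $C^1$ map $\varphi:E^-\to E^+$.
\item[(iii)] $|\varphi(\zeta)|\le\lambda|\zeta|+C$ for all $\zeta$, with constants $\lambda<1$ and $C$ depending on $\LL$.
\end{description}
\end{proposition}
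\prf Since $Q$ is non degenerate on $T_q$, we have $T=T_q\oplus T_q'$, where $T'_q$ is the $Q$-orthogonal of $T_q$ in $T$. Note that $K\subset T_q'$. Let $P$ be a maximal subspace of $T_q'$ on which $Q$ is positive definite. It has the stated dimension. Let $\sigma(x)$ be the Euclidean projection of $\eta(x)$ onto $P$.

The sum $T_q\oplus P\oplus K$ is direct. Hence the pair of Euclidean projections onto $P$ and $K$ maps $T\cap T_q^\perp$ onto $P\times K$. By Lemma \ref{lem:data}, $(\sigma,y^0)$ is a surjective submersion. Its fibers have dimension
$$\dim T-n_+(q)-\dim P-\dim K=\dim E^-.$$

We claim that $Q^*$ is negative definite on
\begin{equation}\label{Z}
Z=E\cap(T_q\oplus P)^\perp .
\end{equation}
Let $z=Bu\in Z$. Then $u$ belongs to the $Q$-orthogonal complement of $T_q\oplus P$, on which $Q\le0$ by maximality of $P$. So $Q^*(z)=Q(u)\le0$. If equality holds, then by semidefiniteness $u$ is $Q$-orthogonal to this complement as well, hence to all of $T$. Thus $z=0$, and the claim follows.

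(i) Let $x,x'\in\LL$. In the notation of Lemma \ref{lem:mono}, $z(t)$ converges to $z(\infty)=\eta(x)-\eta(x')$, which belongs to $Z$. Therefore
\begin{equation}\label{energy}
Q^*(z(0))+2\int_0^\infty J\,dt=Q^*(z(\infty))\le0 .
\end{equation}
The integral is positive if $x\ne x'$. Similarly, if $u\neq0$ is tangent to $\LL$, then $v(t)\to D\eta(x)u\in Z$, and Lemma \ref{lem:mono}(ii) gives $Q^*(v(0))<0$.

(ii) We first show that $\LL$ is closed in $\dot\Delta$. Fix $x'\in\LL$. The relations $y^0(x)=k$ and $Q^*(z(t))\le0$, $t\ge0$, hold for $x\in\LL$. By continuity they hold for every $x\in\dot\Delta$ in the closure of $\LL$. For such $x$, Lemma \ref{lem:mono} gives
$$\int_0^\infty\|x(t)-x'(t)\|^2\,dt<\infty .$$
The integrand is Lipschitz, so it tends to $0$. Thus $x\in\Ws$, and $x\in\LL$ by continuity of $\sigma$.

By (i) and the dimension count, $y^-:\LL\to E^-$ is an injective local diffeomorphism, and
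$$|y^+(x)-y^+(x')|\le|y^-(x)-y^-(x')|\qquad(x,x'\in\LL).$$
Since $y(\LL)$ is closed in $T$, this inequality shows that $y^-(\LL)$ is closed. It is also open and nonempty, so it equals $E^-$.

(iii) This estimate is proved in Section \ref{app:growth}. \qed

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Suppose that $x\in M(p,R,q)$. Then the supports of $p$ and $q$ are contained in $R$. For $i\in R\setminus\Supp(q)$ we have $x_i(t)\to0$ and $\frac{d}{dt}\log x_i(t)\to r_i(q)\ne0$, so $r_i(q)<0$. The condition at $p$ follows by reversing time. Hence the triple is admissible.

Conversely, let $(p,R,q)$ be admissible. Restricting the game and the regularizer to the closure of $\dot\Delta_R$, we may assume that $R=S$. Then Proposition \ref{prop:leaves} applies to $q$.

Replacing $(A,b)$ by $(-A,-b)$ reverses time, changes the sign of $Q^*$ and exchanges $E^+$ and $E^-$. So the proposition also applies to the unstable manifold $\Wu$ of $p$ in $\dot\Delta$. It gives a space $P'$ of dimension $\dim E^--n_-(p)$ and a surjective submersion $(\sigma',y^0):\Wu\to P'\times K$. The fibers are graphs of maps $\varphi':E^+\to E^-$ satisfying a bound as in (iii), and $Q^*$ is positive on their chords and nonzero tangent vectors.

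Fix $(\alpha,\alpha',k)\in P\times P'\times K$. Let $\LL\subset\Ws$ and $\LL'\subset\Wu$ be the fibers over $(\alpha,k)$ and $(\alpha',k)$. By (iii), $\varphi'\circ\varphi$ maps a large closed ball of $E^-$ into itself. By Brouwer's theorem it has a fixed point $\zeta$, and then
$$k+\zeta+\varphi(\zeta)\in y(\LL)\cap y(\LL').$$
There is no second intersection point, since $Q^*$ would be both negative and positive on the difference. Hence
$$\Psi=(\sigma,\sigma',y^0):\ \Ws\cap\Wu\to P\times P'\times K$$
is a bijection.

In the coordinates $y$, the tangent spaces of $\LL$ and $\LL'$ at their common point are subspaces of $E$, of dimensions $\dim E^-$ and $\dim E^+$. The form $Q^*$ is negative definite on the first and positive definite on the second. So they are complementary in $E$. Moreover, the tangent space of $\Ws$ projects onto $K$. It follows that $\Ws$ and $\Wu$ are transverse.

Their intersection $M(p,S,q)$ is therefore a manifold of dimension
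$$\dim T-n_+(q)-n_-(p)=\dim(P\times P'\times K).$$
A vector in the kernel of $D\Psi$ is tangent to both $\LL$ and $\LL'$, so it vanishes. Thus $\Psi$ is a $C^1$ diffeomorphism. \qed

\begin{remark}\label{rem:branches}{\rm
When $d=1$, there is exactly one connecting orbit with support $R$. Also, suppose that a hyperbolic equilibrium has a one-dimensional unstable manifold contained in its own face. Since the cells are connected, the two branches cannot end at the same hyperbolic equilibrium. This is the property that will fail in Section \ref{sec:struct}.}
\end{remark}

\section{Phase Diagrams}\label{sec:diagram}

\subsection{Invasion graphs and perturbations}

\begin{corollary}\label{cor:graph}
Assume that all equilibria of $F$ are hyperbolic.
\begin{description}
\item[(i)] $\Delta$ is the disjoint union of the finitely many cells $M(p,R,q)$ with $(p,R,q)$ admissible. The list of cells and their dimensions do not depend on $h$.
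\item[(ii)] There is an orbit from $p$ to $q\ne p$ if and only if the invasion graph has an edge from $p$ to $q$.
\item[(iii)] Let $\tilde F_i=x_i\tilde f_i(x)$ be a vector field with values in $T$, where $\tilde f$ is sufficiently $C^1$ close to $f$ on a fixed neighborhood of $\Delta$. Then the equilibria of $\tilde F$ in $\Delta$ are the continuations $\tilde p$ of those of $F$, and every orbit converges in both time directions. There is an orbit with support $R$ from $\tilde p$ to $\tilde q$ if and only if $(p,R,q)$ is admissible.
\end{description}
\end{corollary}
\prf The equilibria are isolated, hence finite in number. Since $W$ increases strictly along nonconstant orbits, every orbit converges in both directions. Theorem \ref{main} now gives (i). An admissible triple remains admissible when $R$ is reduced to $\Supp(p)\cup\Supp(q)$, which gives (ii).

For (iii) we use the standard persistence properties of hyperbolic equilibria and their invariant manifolds \cite{PdM}. The equilibrium $p$ can be continued within its face, so by uniqueness $\tilde p$ has the same support as $p$. There is a fixed neighborhood of $p$ in which $\tilde p$ is the only complete orbit of $\tilde F$.

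The chain recurrent set of $F$ consists of its equilibria, because $-W$ is a strict Lyapunov function taking finitely many values on them \cite[Proposition 6.4]{B99}. The chain recurrent set is invariant and depends upper semicontinuously on the flow \cite{Con}. So for $\tilde F$ it consists of the points $\tilde p$. Limit sets are connected and chain recurrent, and thus all orbits converge.

For $i\notin\Supp(p)$, $\tilde f_i(\tilde p)$ has the sign of $r_i(p)$. Admissibility is therefore necessary, as in Section \ref{sec:proof}. It is sufficient because the transverse intersections given by Theorem \ref{main} persist in each of the finitely many faces. \qed

Part (iii) applies in particular to the replicator equation of every matrix close to $A$, symmetric or not. This completes the proof of Theorem A.

\subsection{Lotka--Volterra systems}
For an equilibrium $p$ of (\ref{LV}), the invasion rates are $r_i(p)=b_i+(Ap)_i$. Let $n_\pm(p)$ be the indices of inertia of the principal submatrix of $A$ on $\Supp(p)$. The empty support is now allowed. We say that $A$ is \emph{non degenerate at infinity} if
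\begin{equation}\label{infty}
\sum_iz_i(Az)_i^2>0\qquad\mbox{for all }z\in\RR^n_+\setminus\{0\}.
\end{equation}
This holds if no principal minor of $A$ vanishes. It also holds if $\la z,Az\ra<0$ on $\RR^n_+\setminus\{0\}$, and so for all competitive systems with negative diagonal.

\begin{corollary}\label{cor:LV}
Let $A$ be symmetric and non degenerate at infinity, and let $p,q$ be hyperbolic equilibria of (\ref{LV}). Then the conclusions of Theorem \ref{main} hold in the open faces of $\RR^n_+$, with
$$d=|R|-n_-(p)-n_+(q).$$
If all equilibria are hyperbolic, the graph of connections equals the invasion graph.
\end{corollary}
\prf Let $m(z)=\sum_iz_i$. Along (\ref{LV}) we have $\dot W=\sum_iz_i(b_i+(Az)_i)^2$. By (\ref{infty}), this is at least a positive multiple of $m^3$ for large $m$, while $|\dot m|=O(m^2)$. Choose $m_0>\max(m(p),m(q))$ such that
\begin{equation}\label{far}
\dot W\ge|\dot m|\qquad\mbox{whenever }m\ge m_0,
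\end{equation}
and put $m_1=m_0+|W(q)-W(p)|+1$.

Add a strategy $0$, and set $x_i=z_i/(2m_1)$ for $i\ge1$ and $x_0=1-\sum_{i\ge1}x_i$. On the resulting simplex take the payoffs $U_0=0$ and $U_i=b_i+(Az)_i$. Their matrix is symmetric and their potential is $W(z)/(2m_1)$.

Let $\psi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Take $g=g(x_0)$ with $g''(s)=(\psi(s)-1)/s$. Then
$$D^2h(x)(u,u)=\psi(x_0)\frac{u_0^2}{x_0}+\sum_{i\ge1}\frac{u_i^2}{x_i}.$$
For tangent vectors, $u_0^2\le\sum_{i\ge1}u_i^2/x_i$ by the Cauchy--Schwarz inequality. So (\ref{convex}) holds with $\kappa=1/5$.

On $\{x_0\ge1/2\}=\{m\le m_1\}$, the learning dynamics is exactly (\ref{LV}). The invasion rates and the indices $n_\pm$ of $p$ and $q$ are the same in the two systems, and both systems increase $W$. By (\ref{far}), an orbit from $p$ to $q$ of either system stays in $\{m\le m_1-1\}$. The two systems thus have the same orbits from $p$ to $q$, and they coincide near the closures of these orbits. It remains to apply Theorem \ref{main} with the support $R\cup\{0\}$. \qed

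\begin{remark}{\rm
If $DA$ is symmetric for a positive diagonal matrix $D$, the change of variables $z\mapsto Dz$ replaces $A$ by the symmetric matrix $AD^{-1}$. So the corollary extends to symmetrizable interactions.}
\end{remark}

\section{Questions of Structural Stability}\label{sec:struct}
We return to one population, with $b=0$, and to the Gibbs measure (\ref{gibbs}). The free energy is
$$V_\beta(x)=\sum_ix_i\log x_i-\la\theta,x\ra-\beta W(x).$$
Note that $-V_\beta/\beta\to W$ uniformly as $\beta\to\infty$.

We use the following facts about smooth elements of $\chi_{rev}(\beta,\theta,A)$, from \cite[Lemma 3.4, Theorem 5.3, Propositions 6.1 and 6.3]{Ben}. Limit sets lie in $\dot\Delta$. The equilibria are the fixed points of $\pi$, that is, the critical points of $V_\beta$, and $V_\beta$ decreases strictly along the other orbits. A non degenerate critical point is a hyperbolic equilibrium, whose unstable dimension is its Morse index.

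A \emph{Nash equilibrium} is a point $q\in\Delta$ with $r_i(q)\le0$ for all $i$. We call it hyperbolic if it is hyperbolic for (\ref{rep}). The next lemma is a version of the results of \cite[Section 6.1]{Ben} that gives the exact index. It is proved in Section \ref{app:low}.

\begin{lemma}\label{lem:low}
Suppose that all Nash equilibria are hyperbolic. For large $\beta$, there is a bijection $q\mapsto q^\beta$ from the Nash equilibria to the critical points of $V_\beta$, with $q^\beta\to q$ as $\beta\to\infty$. The point $q^\beta$ is non degenerate and has index $n_+(q)$.
\end{lemma}

\subsection{Gibbs systems are not structurally stable}
Let $n\ge3$ and $a=6(48n)^2$. Let $A^0$ be the symmetric matrix with upper left block
$$\begin{pmatrix}3&0&1\\0&3&1\\1&1&a\end{pmatrix},$$
with $A^0_{ij}=-1$ if exactly one of $i,j$ exceeds $3$, and with $A^0_{ij}=-2$ if both do.

Every strategy $i>3$ earns at least $1$ less than every strategy $j\le3$. The block above is positive definite. There are seven Nash equilibria: $e_1,e_2,e_3$ and, omitting the zero coordinates $i>3$,
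$$p_{12}=\frac{(1,1,0)}2,\quad p_{13}=\frac{(a-1,0,2)}{a+1},\quad
p_{23}=\frac{(0,a-1,2)}{a+1},\quad c=\frac{(a-1,a-1,1)}{2a-1}.$$
All are hyperbolic, and $n_+$ is one less than the size of the support. The values of $2W$ are $3$ at $e_1$ and $e_2$, $a$ at $e_3$, $3/2$ at $p_{12}$, $(3a-1)/(a+1)$ at $p_{13}$ and $p_{23}$, and $(3a-2)/(2a-1)$ at $c$.

Let $\mathcal O$ be an open neighborhood of $A^0$ in which every entry varies by less than $1/100$. We take it so small that every $A\in\mathcal O$ has the following properties, which hold at $A^0$ and are open.
\begin{description}
\item[(a)] There are exactly seven Nash equilibria. They are hyperbolic and have the same supports and indices as above. We keep their names. The first two coordinates of $p_{12}$ exceed $1/4$.
\item[(b)] $W(c)<W(p_{12})$, and $2W<7/2$ at every Nash equilibrium except $e_3$.
\item[(c)] On each edge $[e_i,e_j]$ with $i<j\le3$, one has $U_k<\max(U_i,U_j)$ for all $k\notin\{i,j\}$.
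\end{description}
Fix $A\in\mathcal O$ and $\theta\in\RR^n$. By Lemma \ref{lem:low}, for large $\beta$ both dynamics (\ref{protocols}) have seven equilibria: three sinks $e_i^\beta$, three saddles $p_{ij}^\beta$ of index one, and $c^\beta$, of index two. Every forward orbit converges to one of them.

\begin{proposition}\label{prop:counter}
For all sufficiently large $\beta$:
\begin{description}
\item[(i)] under the logit dynamics, the two unstable branches of each $p_{ij}^\beta$ converge to different sinks;
\item[(ii)] under the pairwise comparison dynamics, both unstable branches of $p_{12}^\beta$ converge to $e_3^\beta$.
\end{description}
\end{proposition}

Theorem B follows. Indeed, the saddles of index one are the equilibria from which exactly two nonconstant orbits issue. A topological equivalence must preserve the existence of such an equilibrium whose two orbits have the same limit.

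\subsubsection*{Proof of Proposition \ref{prop:counter}}
(i) The logit dynamics is $\dot x=\pi(x)-x$. Choose $\varepsilon>0$ so small that the inequalities in (c) hold on
$$\mathcal N=\{x\in\Delta:\ x_i+x_j\ge1-\varepsilon\},$$
and that $\mathcal N$ contains no Nash equilibria other than $e_i,e_j,p_{ij}$. For large $\beta$ we have $\pi_i+\pi_j>1-\varepsilon$ on $\mathcal N$. So $\mathcal N$ is positively invariant. It is a neighborhood of $e_i^\beta,e_j^\beta,p_{ij}^\beta$ and contains no other equilibrium. Each unstable branch of $p_{ij}^\beta$ therefore converges to $e_i^\beta$ or to $e_j^\beta$.

Suppose that both converge to the same sink, say $e_i^\beta$. An orbit passing close to the saddle either converges to it or follows one of its branches. Hence the points of $\mathcal N$ converging to $e_i^\beta$ or to $p_{ij}^\beta$ form an open subset of $\mathcal N$. Its complement is the basin of $e_j^\beta$ in $\mathcal N$, which is open and nonempty. This contradicts the connectedness of $\mathcal N$.

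(ii) The dynamics is
$$\dot x_i=\sum_{j\ne i}(x_jL_{ji}-x_iL_{ij}),\qquad 0<L_{ij}<1.$$
For each $\delta>0$, we have $L_{ij}\to1$ and $L_{ji}\to0$ as $\beta\to\infty$, uniformly on $\{U_j-U_i\ge\delta\}$.

Let $x(t)$, $t\in\RR$, be an unstable branch of $p_{12}^\beta$. The mass $\mu=\sum_{i>3}x_i$ of the dominated strategies satisfies $\dot\mu=-3\mu+o(1)$, uniformly on $\Delta$. It is bounded on the whole real line, so $\mu(t)\le1/16$ for all $t$ when $\beta$ is large.

The limit of $x(t)$ has smaller free energy than $p_{12}^\beta$. By (b), it is neither $p_{12}^\beta$ nor $c^\beta$. At each of the five other equilibria, one of the first two coordinates is $o(1)$. So there are $j\in\{1,2\}$ and an interval $[t_0,t_1]$ during which $x_j$ passes from $1/4$ to $1/8$ while staying between these values. On this interval $\dot x_j\ge-n/4$, and hence $t_1-t_0\ge1/(2n)$.

On the same interval,
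$$(A^0x)_3-(A^0x)_j\ge1-\mu-3x_j\ge\tfrac3{16}.$$
Thus $U_3-U_j\ge1/8$, and $L_{j3}\ge1/2$ for large $\beta$. It follows that $\dot x_3\ge\frac1{16}-nx_3$ on $[t_0,t_1]$, so that
$$x_3(t_1)\ge\frac{1-e^{-1/2}}{16n}\ge\frac1{48n}.$$
Consequently
$$2W(x(t_1))\ge a\,x_3(t_1)^2-2-\tfrac1{100}>3.9 .$$
By (b), for large $\beta$ the free energy at $x(t_1)$ is lower than at every equilibrium other than $e_3^\beta$. The branch must converge to $e_3^\beta$. \qed

\subsection{Open question}
Theorem A determines the cells and the graph of connections. It does not assert that the flows of two regularizers are topologically equivalent on the closed simplex. Such an equivalence must also respect the way interior orbits follow chains of connections in the boundary, and this involves ratios of invasion rates.

\paragraph{Question} For generic symmetric $A$, is (\ref{rep}) topologically equivalent, by a homeomorphism preserving the faces, to the replicator equation of every nearby matrix and to the learning dynamics of every regularizer?

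\section{Appendix}
We shall use twice the following fact, which follows from compactness of the unit sphere. If a quadratic form $Q_1$ is positive definite on the kernel of a linear map $\ell$, then $Q_1+C\|\ell\|^2$ is positive definite for large $C$.

\subsection{Proof of Proposition \ref{prop:leaves}(iii)}\label{app:growth}
Fix $x'\in\LL$, let $x$ range over $\LL$, and define $z(t)$ and $J(t)$ as in Lemma \ref{lem:mono}. Constants may depend on $x'$ but not on $x$. Put $D=-Q^*(z(0))\ge0$. By (\ref{energy}),
\begin{equation}\label{intJ}
\int_0^\infty J\,dt\le D/2 .
\end{equation}
We show that
\begin{equation}\label{goal}
\la z(0),w\ra^2\le C(1+D)
\end{equation}
for every unit vector $w$ in $P$ or in $T_q$. Every term of the sum in (\ref{J}) is nonnegative, so each gives a lower bound for $J$.

\medskip
\noindent\emph{The case $w\in P$.} Choose $\rho>0$ and $t_0$ such that, for $t\ge t_0$, one has $e^{-\rho t}\le1/2$ and $x_i'(t)\le e^{-2\rho t}$ for all $i\notin I$. Let $i\notin I$ and $t\ge t_0$. Either $x_i(t)\le e^{-\rho t}$, or $x'_i(t)/x_i(t)\le e^{-\rho t}$. In the second case (\ref{J}) gives
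$$J(t)\ge\tfrac12\kappa\rho\,t\,x_i(t).$$
By (\ref{intJ}), $\int_0^\infty t\,x_i(t)\,dt\le C(1+D)$. Since $0\le x_i\le1$,
\begin{equation}\label{mass}
\Big(\int_0^\infty x_i\,dt\Big)^2=2\int_0^\infty x_i(t)\int_0^tx_i(s)\,ds\,dt
\le2\int_0^\infty t\,x_i(t)\,dt\le C(1+D).
\end{equation}
The linear form $u\mapsto\la Bu,w\ra$ on $T$ vanishes on $T_q$, because $P\subset T_q'$. So it is bounded by $C\sum_{i\notin I}|u_i|$. Since $\dot z=B(x-x')$ and $\la z(\infty),w\ra=0$, we obtain
$$|\la z(0),w\ra|\le C\sum_{i\notin I}\int_0^\infty(x_i+x_i')\,dt .$$
Together with (\ref{mass}), this gives (\ref{goal}).

\medskip
\noindent\emph{The case $w\in T_q$.} Put $\omega(t)=|\la z(t),w\ra|$. Since $\nabla g$ is bounded on $\Delta$,
$$\omega\le C+\sum_{i\in I}|\log x_i-\log x_i'| .$$
There is $\delta>0$ such that $x_i'(t)\ge\delta$ for all $i\in I$ and $t\ge0$. If $x_i(t)\ge\delta/2$, the corresponding term of the sum is at most $\log(2/\delta)$. Otherwise it is at most $2J(t)/(\kappa\delta)$, by (\ref{J}). Hence $\omega\le C_1(1+J)$.

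Also, $\dot z=B(x-x')$ is bounded, so $\omega$ has a Lipschitz constant $C_2>0$ independent of $x$. Therefore
$$\frac{(\omega(0)-C_1)_+^2}{2C_2}\le\int_0^\infty(\omega-C_1)_+\,dt\le C_1\int_0^\infty J\,dt\le\frac{C_1D}2 ,$$
which gives (\ref{goal}).

\medskip
\noindent\emph{Conclusion.} Let $\ell$ be the orthogonal projection onto $T_q\oplus P$, restricted to $E$. Its kernel is the space $Z$ of (\ref{Z}), on which $-Q^*$ is positive definite. Writing $z=z(0)$ and using (\ref{goal}), we find $C_3\ge1$ such that
$$|z^+|^2+|z^-|^2\le C\big(D+\|\ell z\|^2\big)\le C_3\big(1+|z^-|^2-|z^+|^2\big).$$
Thus
$$|z^+|\le\lambda|z^-|+1,\qquad\lambda=\sqrt{\frac{C_3-1}{C_3+1}}<1.$$
Here $z^-=\zeta-\zeta'$ and $z^+=\varphi(\zeta)-\varphi(\zeta')$, where $\zeta'=y^-(x')$ is fixed and $\zeta=y^-(x)$ is an arbitrary point of $E^-$. This proves (iii). \qed

\subsection{Proof of Lemma \ref{lem:low}}\label{app:low}
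Hyperbolic Nash equilibria are isolated, so there are finitely many. Every limit point, as $\beta\to\infty$, of fixed points of $\pi$ is a Nash equilibrium, since $\pi_i\to0$ uniformly on $\{U_i\le\max_jU_j-\delta\}$ for each $\delta>0$.

Fix a Nash equilibrium $q$ with support $I$, and an index $j\in I$. With $\tau=1/\beta$, the equation $x=\pi(x)$ near $q$ becomes
\begin{align*}
U_i(x)-U_j(x)&=\tau\big(\log(x_i/x_j)-\theta_i+\theta_j\big),&& i\in I\setminus\{j\},\\
x_i&=x_j\exp\big(\theta_i-\theta_j+(U_i(x)-U_j(x))/\tau\big),&& i\notin I .
\end{align*}
We have $U_i(q)<U_j(q)$ for $i\notin I$. So the right side of the second line, extended by $0$ for $\tau\le0$, is smooth near $(q,0)$. At $\tau=0$ the system is affine on the affine hull of $\Delta$. It is invertible because $Q$ is non degenerate on $T_q$. The implicit function theorem gives a unique solution $q^\beta$ near $q$. It lies in $\dot\Delta$ and converges to $q$, and its coordinates outside $I$ are exponentially small in $\beta$.

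The normalized Hessian at this point is
$$\beta^{-1}D^2V_\beta(q^\beta)(u,u)=\sum_i\frac{u_i^2}{\beta q_i^\beta}-Q(u).$$
The coefficients $1/(\beta q_i^\beta)$ tend to $0$ for $i\in I$ and to $+\infty$ for $i\notin I$. Let $T^+$ be a maximal subspace of $T_q$ on which $Q$ is positive definite, and let $T'$ be its $Q$-orthogonal complement in $T$. For large $\beta$ the Hessian is negative definite on $T^+$. It is positive definite on $T'$, because $-Q$ is positive definite on
$$T'\cap T_q=\{u\in T':\ u_i=0\mbox{ for }i\notin I\}.$$
So it is non degenerate, of index $\dim T^+=n_+(q)$. \qed

\end{document}
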